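# Finiteness of associated primes via one transversal coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Murayama's theorem on associated primes of local cohomology of excellent regular rings, without the hypothesis of finite Krull dimension. The proof uses no étale cohomology, perverse sheaves or Riemann–Hilbert correspondence. In characteristic zero it rests on resolution of singularities, generic smoothness, and the relation $[\partial_t,t]=1$.

## 1. Introduction

Huneke and Lyubeznik asked whether $\operatorname{Ass}H^i_I(R)$ is finite for every regular ring $R$. This holds:

- in characteristic $p$ [HS];
- for local, affine, or differentiably admissible rings over a field of characteristic zero [Ly93, NB];
- for unramified regular local rings [Ly00];
- for smooth algebras over Dedekind domains [BBLSZ].

Ma [Ma] showed that it fails for some ramified regular local rings. The most general positive result I know outside characteristic $p$ is Murayama's [Mu], and I know of no other proof of it. We prove the following.

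**Theorem 1.** *Let $R$ be an excellent regular ring, flat over a regular domain $A$ of dimension $\le1$. For every nonzero prime $\mathfrak p\subset A$ of positive residue characteristic, suppose that $R/\mathfrak pR$ is regular, and is either $F$-finite or essentially of finite type over a field. Then $\operatorname{Ass}H^i_I(R)$ is finite for all $I$ and $i$.*

A *Lyubeznik functor* is a composite of local cohomology functors with locally closed supports and of kernels of maps in their long exact sequences.

**Theorem 2.** *If $R$ is an excellent regular $\mathbf Q$-algebra and $T$ is a Lyubeznik functor, then $\operatorname{Ass}T(R)$ is finite.*

These contain Theorems A and B of [Mu]. Those theorems assume $\dim R<\infty$, and hypothesis (ii) of Theorem A implies that $R/\mathfrak pR$ is essentially of finite type over $A/\mathfrak p$.

**What is new.** The proof in [Mu] approximates $R$ by smooth varieties, passes Riemann–Hilbert comparisons to the limit, and uses finite length of $\ell$-adic perverse sheaves on excellent schemes. Section 3 replaces all of this by one observation. At all but finitely many primes, the completion has coordinates $t,x_1,\dots,x_d$ in which local cohomology is Noetherian using only the derivatives $\partial_{x_i}$. These commute with $t$, so the $t$-power torsion is bounded. The remaining derivative $\partial_t$ then forces that torsion to vanish.

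Sections 2–4 prove Theorem 2 and the case $A=\mathbf Z$ of Theorem 1, which is the theorem in the title of [Mu]. Section 5 extends one proposition to ramified bases.

Section 5 is the longest because it also repairs a step of [Mu, §6]. That step takes the completions of $R$ to be power series rings over a DVR containing a uniformizer $u$ of $A_{\mathfrak p}$. The hypotheses do not imply this. Take
$$A=\mathbf Z[a]_{(p)}[u]/(au^p-p),\qquad R=A[b],\qquad \mathfrak q=(u,b^p-a).$$
Such a DVR would contain $a=p/u^p$, so $a$ would lie in a coefficient field of $\widehat{R_{\mathfrak q}}/u$. Its residue is a $p$-th power, so $a$ would be one too. But $b^p-a$ is a uniformizer of that ring.

**Borrowed ideas.** Controlling $R_f$ by a resolution, and non-characteristic coordinates, come from Kashiwara's work (see [Ka]). Lemma 3 is a standard argument from $D$-modules on flag varieties. Section 4 follows the strategy of [BBLSZ], as does [Mu]. Section 5 uses Berthelot's crystalline techniques [Be]. Its use of $p\in\mathfrak m^2$ is suggested by Gabber's proof that intersection multiplicities are nonnegative.

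**Conventions.** Differential operators are only assumed additive. They extend uniquely to localizations, so they act on Čech complexes and on local cohomology. We write $\partial^{[\alpha]}$ for the divided derivative $\partial^\alpha/\alpha!$.

## 2. Two lemmas

Call a $\mathcal D$-module *coherent* if it is quasi-coherent over $\mathcal O$ and locally finitely generated over $\mathcal D$.

**Lemma 3.** *Let $P$ be projective over a Noetherian ring $S$. Let $\mathcal D=\bigcup\mathcal D_k$ be a filtered sheaf of rings, with $\mathcal D_0=\mathcal O_P$ and each $\mathcal D_k$ coherent over $\mathcal O_P$. Suppose that $\operatorname{gr}\mathcal D$ is commutative and is generated over $\mathcal O_P$ by the symbols of global sections $\delta_1,\dots,\delta_l$. If $\mathcal M$ is a coherent $\mathcal D$-module, then the $S$-submodules of $H^j(P,\mathcal M)$ stable under the $\delta_i$ satisfy the ascending chain condition.*

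*Proof.* Choose an $\mathcal O$-coherent subsheaf $G$ generating $\mathcal M$, and put $G_k=\mathcal D_kG$. Then $\operatorname{gr}\mathcal M$ is of finite type over $\mathcal O_P[\xi_1,\dots,\xi_l]$, where $\xi_i$ acts as the symbol of $\delta_i$. So $H^j(P,\operatorname{gr}\mathcal M)$ is a finite $S[\xi]$-module [EGA III, 3.3.1].

For a stable submodule $K$, let $K_k$ be its preimage in $H^j(G_k)$. The images of the $K_k$ in $H^j(G_k/G_{k-1})$ form an $S[\xi]$-submodule $\bar K$. If $K\subset K'$ and $\bar K=\bar K'$, then $K_k=K'_k$ by induction on $k$. Hence $K=K'$. ∎

Now let $R$ be a regular domain, $P=\mathbf P^c_R$, and $\omega=\Omega^c_{P/R}$. Differential operators of $R$ act on $\omega$ through the coefficients. On a standard chart with coordinates $y$, trivialize $\omega$ by $dy_1\wedge\dots\wedge dy_c$. Translations of the chart extend to automorphisms of $P$, so **the operators $\partial_y^{[\alpha]}$ extend to global operators on $\omega$**.

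Let $Y\subset P$ be a regular integral closed subscheme such that $\pi\colon Y\to X=\operatorname{Spec}R$ is surjective and generically finite. Let $E\subset Y$ be a strict normal crossings divisor. Locally choose $z=(z_1,\dots,z_m)$ such that $z_1,\dots,z_c$ define $Y$ and the other $z_i$ cut out the components of $E$. Put $\mathcal T=\mathcal H^c_Y(\omega)(*E)$. Locally,
$$\mathcal T=H^c_{(z_1,\dots,z_c)}(\mathcal O_P)\Big[\frac1{z_{c+1}\cdots z_m}\Big]=\sum_{\alpha\in\mathbf N^m}\mathcal O_P\,z^{-\alpha-\mathbf 1},\qquad \mathbf 1=(1,\dots,1).$$
If $U\subset X$ is open and $Y_U$ misses $E$, then restricting and forgetting supports gives
$$\operatorname{Tr}\colon H^j(P,\mathcal T)\to H^{j+c}_{Y_U}(P_U,\omega)\to H^{j+c}(P_U,\omega)=H^j(U,\mathcal O).$$

**Lemma 4.** *If $\mathbf Q\subset R$ and $Y_U=Y\setminus E$, then $\operatorname{Tr}$ is surjective.*

*Proof.* The first arrow is bijective because $Y\setminus E\to Y$ is affine. The fundamental class $dz_1\wedge\dots\wedge dz_c/(z_1\cdots z_c)$ defines a map $\mathcal O_Y\to\mathcal H^c_Y(\omega)$. The composite
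$$\mathcal O_X\to R\pi_*\mathcal O_Y\to R\pi_*\mathcal H^c_Y(\omega)\to\mathcal O_X$$
is multiplication by an element of $R$. At the generic point this element is the trace of the class of a closed point of projective space, namely $\pm\deg\pi$. It is a unit, so the second arrow of $\operatorname{Tr}$ splits. ∎

## 3. Characteristic zero

**Lemma 5.** *Let $X$ be an excellent Noetherian $\mathbf Q$-scheme and $B\to X$ a morphism of finite type. For all but finitely many $x\in X$, there is $t\in\mathfrak m_x$ such that $t\notin\mathfrak m_{B,b}^2$ for every $b\in B$ over $x$.*

*Proof.* Otherwise, let $Z$ be a minimal reduced closed subscheme containing infinitely many exceptions. It is integral.

The fibre of $B$ over the generic point of $Z$ is a finite union of smooth locally closed subschemes, since the characteristic is zero. Spreading out, there is a dense open $Z^\circ\subset Z$ whose preimage is a union of locally closed subschemes $B_i$ smooth over $Z^\circ$. By excellence we may take $Z^\circ$ regular.

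If $x\in Z^\circ$ is not the generic point, choose $t\in\mathfrak m_x$ with nonzero image in $\mathfrak m_{Z,x}/\mathfrak m_{Z,x}^2$. By smoothness, $t\notin\mathfrak m_{B_i,b}^2$ for $b\in B_i$ over $x$. So $x$ is not an exception. Thus $Z\setminus Z^\circ$ contains infinitely many exceptions, contradicting minimality. ∎

**Proposition 6.** *Let $R$ be an excellent regular domain containing $\mathbf Q$, and let $0\ne f\in R$. For all but finitely many primes $\mathfrak q$, one can write $S=\widehat{R_{\mathfrak q}}=k[[t,x_1,\dots,x_d]]$ so that $S_f$ is a Noetherian module over $S\langle\partial_{x_1},\dots,\partial_{x_d}\rangle$.*

*Proof.* By resolution of singularities [Te, Theorem 1.1], there is a projective birational map $Y\to\operatorname{Spec}R$, with $Y$ regular, such that the reduced preimage $E$ of $V(f)$ has normal crossings. Further blow-ups make the crossings strict. Embed $Y$ in $P=\mathbf P^c_R$.

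Apply Lemma 5 to the disjoint union of $Y$ and all intersections of components of $E$. For all but finitely many $\mathfrak q$, we get $t\in\mathfrak qR_{\mathfrak q}$ with the following property:

> At each point of $Y$ over $\mathfrak q$, the function $t$ and the local equations $z_1,\dots,z_m$ vanishing there are part of a regular system of parameters of $P$.

In particular $t\notin\mathfrak q^2R_{\mathfrak q}$, so $S=k[[t,x]]$. Base change to $S$. This does not change completed local rings along the fibre over $\mathfrak q$, so the property persists.

Let $\mathcal D$ be the sheaf of operators on $\omega$ generated by $\mathcal O_P$, the $\partial_{x_i}$, and the $\partial_{y_i}$ of the standard charts. Filtered by order, it satisfies the hypotheses of Lemma 3.

A closed point of $Y$ lies in the closed fibre, and its residue field is finite and separable over $k$. So $\partial_t,\partial_x,\partial_y$ give a basis of the Zariski tangent space of $P$ there. Since $t,z_1,\dots,z_m$ are independent modulo $\mathfrak m^2$, the matrix $(\partial_xz,\partial_yz)$ has rank $m$. Hence near this point $\mathcal D$ contains vector fields $\nu_i$ with $\nu_i(z_l)=\delta_{il}$. Then
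$$\nu^\alpha z^{-\mathbf 1}=\pm\alpha!\,z^{-\alpha-\mathbf 1},$$
so $\mathcal T$ is a coherent $\mathcal D$-module.

By Lemma 4 and flat base change, $\operatorname{Tr}\colon H^0(P,\mathcal T)\to S_f$ is surjective. It commutes with our global operators by functoriality. The $\partial_{y_i}$ act on the target as zero, because translations act trivially on $H^c(\mathbf P^c,\omega)$. So the preimage of an $S\langle\partial_x\rangle$-submodule of $S_f$ is stable under all these operators, and Lemma 3 applies. ∎

*Proof of Theorem 2.* We may assume that $R$ is a domain. Choose nonzero equations for the finitely many closed sets used to define $T$, and let $f$ be their product. Take $\mathfrak q$ and $S$ as in Proposition 6, and put $M=T(R)\otimes_RS$.

Consider the $S\langle\partial_t,\partial_x\rangle$-modules that are subquotients of finite sums of copies of $S_f$. This class contains $S$. It is closed under finite sums, subquotients, and localization at divisors of $f$. Since $T$ is computed by Čech complexes and their cones, the class contains $M$. So $M$ is Noetherian over $S\langle\partial_x\rangle$.

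The element $t$ is central in that ring, so the kernels of the $t^n$ on $M$ are submodules. They therefore stabilize. If $t\eta=0$, then
$$t^{n+1}\partial_t^n\eta=0,\qquad t^n\partial_t^n\eta=(-1)^nn!\,\eta .$$
For large $n$ this gives $\eta=0$. Thus $t$ is a nonzerodivisor on $M$, and $\mathfrak q\notin\operatorname{Ass}T(R)$. ∎

## 4. Mixed characteristic

Let $S$ be an $F$-finite regular ring of characteristic $p$, and let $D$ be its ring of differential operators. We use these facts about $F$-finite $F$-modules $M$ over $S$, such as $H^j_I(S)$.

- **(a)** $M$ has finitely many associated primes [Ly97, §2] and finite length as an $F$-module [BB, Theorem 5.13].
- **(b)** The map $L\mapsto F^*L\subset F^*M\cong M$ is an automorphism of the lattice of $D$-submodules. Its fixed points are the $F$-submodules. This is Frobenius descent [ABL, §2].
- **(c)** If $S$ is local, then $M$ has finite length over $D$ [Ly97, Corollary 5.8].

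**Lemma 7.** *Let $S$ be a regular ring of characteristic $p$, either $F$-finite or essentially of finite type over a field. Let $I=(f_1,\dots,f_s)$, and let $N\subset M=H^j_I(S)$ be a submodule stable under all differential operators. Then $\operatorname{Ass}(M/N)$ is finite. If $N$ contains the image $M_0$ of the Koszul cohomology $H^j(f;S)$, then $N=M$.*

*Proof.* First let $S$ be $F$-finite. Let $L$ be an $F$-module composition factor of $M$. Each nonzero localization $L_{\mathfrak q}$ is a simple $F$-module. Its $D$-socle is nonzero by (c) and is an $F$-submodule by (b). So $L_{\mathfrak q}$ is semisimple over $D$. Hence every $D$-quotient of $L$ has its associated primes in $\operatorname{Ass}L$. Since $M/N$ has a finite filtration by such quotients, (a) gives the first claim.

For the second claim we argue as in [ABL], and may assume that $S$ is local. We have $M_0\subset F^*M_0$ and $M=\bigcup_n F^{n*}M_0$. So $DM_0\subset F^*(DM_0)$. These have the same finite length, so they are equal, and $DM_0=M$.

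Now let $S$ be essentially of finite type over a field $k$. We use the $\Gamma$-construction of [HH]. By Zariski's Jacobian criterion [Mat, Theorem 30.5] and quasi-compactness, regularity of $S$ is witnessed by derivatives in the variables and in finitely many elements of a $p$-basis of $k$. Adjoin all $p$-power roots of the other basis elements. The resulting field $k'$ is $F$-finite, and the same derivatives show that $S'=S\otimes_kk'$ is regular.

In a $k$-basis of $k'$, the matrix entries of a differential operator on $S'$ are differential operators on $S$. So $N\otimes_kk'$ is stable, and both claims descend from $S'$ by faithful flatness. ∎

**Proposition 8.** *Let $R$ be a regular ring and $u$ a nonzerodivisor such that $\bar R=R/u$ is regular. Suppose that $p=au^e$, with $p$ a prime number, $a$ a unit, and $e\ge1$. Then the image $N$ of $H^j_I(R)\to H^j_I(\bar R)$ is stable under all differential operators of $\bar R$.*

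*Proof when $e=1$ and $\bar R$ is $F$-finite.* Operators extend to localizations and completions. By faithful flatness we may assume that $R$ is complete local. Then $\bar R$ has a finite $p$-basis, and its differential operators are $\bar R$-combinations of the divided derivatives in that basis.

Lift the basis to elements $b_i\in R$. Each $R/p^r$ is formally étale over $(\mathbf Z/p^r)[b]$, so the divided derivatives lift compatibly to every $R/p^r$, and hence to $R$. The lifts act on $H^j_I(R)$, so $N$ is stable. ∎

This case suffices when $A=\mathbf Z$. The general case is proved in Section 5.

*Proof of Theorem 1.* If $A$ has positive characteristic, so does $R$, and [HS, Corollary 2.3] applies. Assume that $A$ has characteristic zero. Theorem 2, applied to $R\otimes\mathbf Q$, shows that $H^i_I(R)$ has finitely many associated primes of residue characteristic zero.

Every other associated prime lies over a nonzero $\mathfrak p\subset A$ of positive residue characteristic. Let $u$ be a uniformizer of $A_{\mathfrak p}$, and put $R_{\mathfrak p}=R\otimes_AA_{\mathfrak p}$. The associated primes over $\mathfrak p$ are those of
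$$\ker\big(u\mid H^i_I(R_{\mathfrak p})\big)\cong M/N,$$
where $M=H^{i-1}_I(R/\mathfrak pR)$ and $N$ is the image of $H^{i-1}_I(R_{\mathfrak p})$. They are finite in number by Proposition 8 and Lemma 7.

Write $I=(f_1,\dots,f_s)$. For all but finitely many $\mathfrak p$, no associated prime of the finite module $H^i(f;R)$ lies over $\mathfrak p$. Then $u$ is injective on $H^i(f;R_{\mathfrak p})$, so $H^{i-1}(f;R_{\mathfrak p})\to H^{i-1}(f;R/\mathfrak pR)$ is surjective. Lemma 7 gives $M/N=0$. ∎

## 5. Proposition 8 in general

In the ramified case we do not lift operators to $R$. We write $R$ as a hypersurface in a smooth ring, lift cohomology classes to thickenings of $R$, and differentiate there.

### 5.1. Reduction to finite type

As before, assume that $R$ is complete local, with $u$ in its maximal ideal. Adjoining a $p^2$-th root of $u$ changes neither $\bar R$ nor $N$, so assume $p^2\mid e$. By Cohen's theorem, $R=W[[u,x]]/(p-au^e)$, where $W$ is a Cohen ring and $a$ is now a unit of $W[[u,x]]$.

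Popescu's theorem [Po] says that a regular homomorphism is a filtered colimit of smooth ones. So $W[[u,x]]$ is a filtered colimit, along local maps, of local rings $Q$ essentially smooth over $\mathbf Z_p$. Any class in $H^j_I(R)$ comes from $Q/(p-au^e)$ for one such $Q$.

Since $u\notin\mathfrak m^2+(p)$, the ring $Q$ has étale coordinates $X=(X_0=u,X_1,\dots,X_d)$. Any differential operator $Q/(p,u)\to\bar R$ is an $\bar R$-combination of divided derivatives in $X_1,\dots,X_d$. It therefore suffices to treat
$$R=Q/(\Phi),\qquad\Phi=p-au^e,$$
and to prove that $N$ is stable under one such derivative $\delta$. The cases $I=0$ and $j=0$ are trivial, so we exclude them. We compute local cohomology using fixed lifts to $Q$ of generators of $I$.

Put $V=\mathbf Z_p[\varpi]$ with $\varpi^3=p$, and
$$Q'=(Q\otimes V)[t]/(\varpi^2t-\Phi),\qquad R'=Q'/t=R\otimes V.$$
Thus $Q'$ is obtained by adjoining $t=\Phi/\varpi^2$ to $Q\otimes V$.

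**Proposition 9.** *For each $\zeta\in H^j_I(R')$ there is $b$ such that $p^b\zeta$ lifts to $H^j_I(Q'/t^n)$ for every $n$.*

### 5.2. Proposition 9 implies Proposition 8

The operator $\sum_k(-u)^k\partial_u^{[k]}$ defines a ring map $Q/(u,p^r)\to R/p^r$. Over it, $R/p^r$ is free on $1,u,\dots,u^{e-1}$, as one checks modulo $p$. Applying $\delta$ to the coefficients defines an operator $\delta_r$ on $R/p^r$. It is a differential operator because $u$ is nilpotent. The $\delta_r$ are compatible, and $\delta_1$ induces $\delta$ on $\bar R$.

Let $\zeta\in H^j_I(R)$, take $b$ from Proposition 9, and put $r=3b+5$. The composite of $Q\to R/p^r$ with $\delta_r$ is a finite sum $\sum c_\beta\partial^{[\beta]}$, where
$$c_\beta=\sum_{\gamma\le\beta}\binom\beta\gamma(-X)^{\beta-\gamma}\,\delta_r(X^\gamma).$$
Since $u^eR=pR$, the element $\delta_r(X^\gamma)$ is divisible by $u^{\gamma_0-e}$. Here negative exponents are read as $0$. So $c_\beta$ is divisible by $u^{\beta_0-e}$.

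Lift the $c_\beta$ to $R$, keeping this divisibility. This gives a differential operator $\Delta\colon Q\to R$ with $\Delta(u^lQ)\subset u^{l-e}R$. Hence $\Delta(\Phi^kQ)\subset p^{k-1}R$. By construction, also $\Delta(\Phi Q)\subset p^rR$. Extend $\Delta$ linearly over $V[1/p]$. For $k\ge1$,
$$\Delta(t^kQ)\subset\varpi^{3\max(r,k-1)-2k}R'\subset\varpi^{r-2}R'=p^{b+1}R'.$$
For $n$ greater than the order of $\Delta$, we therefore get a differential operator $\Delta\colon Q'/t^n\to R'$. Modulo $p^{b+1}$, it is reduction modulo $t$ followed by $\delta_{b+1}$.

Apply $\Delta$ to a lift of $p^b\zeta$. This shows that $p^b\delta_{b+1}\zeta\in H^j_I(R'/p^{b+1})$ lifts to $H^j_I(R')$. So its image under the connecting map to $H^{j+1}_I(R')$ is zero. That image is also the connecting image of $\delta_1\zeta\in H^j_I(R'/p)$. Since $R'$ is free over $R$, the class $\delta_1\zeta$ lifts to $H^j_I(R)$. Reducing modulo $u$ gives $\delta\bar\zeta\in N$. ∎

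### 5.3. Proof of Proposition 9

As in Section 3, we apply Lemma 3 to the kernels of powers of $t$.

**Step 1: charts.** Apply de Jong's theorem [dJ, Theorem 6.5] to a finite type model of the blow-up of $I$. It gives a regular integral $Y\subset\mathbf P^c_R$, surjective and generically finite over $\operatorname{Spec}R$, on which $I$ is invertible and $V(pI)$ is supported on a strict normal crossings divisor.

Let $E$ be the union of the components of $V(I)\subset Y$ not contained in $V(p)$. Every intersection of components of $E$ is flat over $\mathbf Z_p$. Put $P=\mathbf P^c_Q$ and $P'=\mathbf P^c_{Q'}$.

At a closed point of $Y$, lift the local equations $z$ of Section 2 to $P$. Then $(\Phi,z)$ is part of a regular system of parameters. Since $\Phi\equiv p$ modulo $\mathfrak m^2$, so is $(p,z)$. Hence **$z$ is part of a system of étale coordinates over $\mathbf Z_p$** on an affine neighbourhood $\operatorname{Spec}C$. Call $(C,z)$, or any smaller affine open, a *chart*. Charts cover $Y$. Trivialize $\omega$ on a chart and put
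$$C'=C\otimes_QQ',\qquad T_z=H^c_{(z_1,\dots,z_c)}(C')\Big[\frac1{z_{c+1}\cdots z_m}\Big],\qquad s_z=z^{-\mathbf 1}\in T_z.$$

Let $J_\alpha$ be the ideal generated by the $z_i$ with $i\le c$ or $\alpha_i>0$. By the flatness just noted, $p,\Phi$ is a regular sequence on $C/J_\alpha$. It follows that the generators of $J_\alpha$ form a regular sequence on $C'$. So the filtration of $T_z$ by pole order has graded pieces $(C'/J_\alpha)\,z^{-\alpha-\mathbf 1}$. These have no $p$-torsion or $t$-torsion, and no $p$-torsion modulo $t$. Each $C'/(J_\alpha,\varpi)$ is a polynomial ring in $t$.

The element $\Phi$ is nilpotent modulo $t^n$ and modulo $p^r$. So $T_z/t^n$ and $T_z/p^r$ are local cohomology modules that do not depend on $z$. The first glue to sheaves $\mathcal T_n=\mathcal H^c_Y(\omega/t^n)(*E)$ on $P'$. On each chart, put $\widehat T=\varprojlim_rT_z/p^r$. Multiplication by $t$ is injective on $\widehat T$, since it is injective on $T_z/\varpi$.

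**Step 2: operators.** Put $q_\alpha=\prod_i\lfloor\alpha_i/p\rfloor!$. In étale coordinates on $P$, let $D_k$ be the $\mathcal O_{P'}$-span of the operators $q_\alpha\partial^{[\alpha]}$ with $|\alpha|\le k$.

These are Berthelot's operators of level one [Be, §2.2]. They do not depend on the coordinates or on the trivialization of $\omega$. They form a filtered ring generated by functions and the $\partial_i,\partial_i^{[p]}$, whose symbols generate its commutative graded ring. Since $p^2\mid e$, operators of order $\le p$ preserve the ideal $(p,\Phi)=(p,u^e)$. So they do act on $\mathcal O_{P'}$, and on $\omega$. Define
$$\mathcal A=\sum_kt^kD_k,\qquad\Theta=\{\theta\in D_1:[\theta,t]\in t\mathcal O_{P'}\},\qquad\mathcal D_k=\sum_{i+l\le k}\Theta^i\,t^lD_l.$$

The Leibniz rule gives
$$[\Theta,\Theta]\subset\Theta,\qquad[\Theta,t^kD_k]\subset t^kD_k,\qquad[t^kD_k,t^lD_l]\subset\sum_{i<k+l}t^iD_i.$$
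Thus $\mathcal A$ and $\mathcal D=\bigcup\mathcal D_k$ are filtered rings with commutative graded rings. The Leibniz rule also gives $t\mathcal A=\mathcal At$ and $t\mathcal D=\mathcal Dt$.

The sheaf $\Theta$ is generated by $1$, the $\partial_{y_i}$ of the standard charts, and finitely many vector fields on $Q'$. These global operators, together with the $t^p\partial_{X_i}^{[p]}$ and $t^p\partial_{y_i}^{[p]}$, generate $\operatorname{gr}\mathcal D$. So Lemma 3 applies to $\mathcal D$. On a chart, both $\mathcal A$ and $\mathcal D$ are Noetherian, since their graded rings are finitely generated.

Put $M_z=\mathcal Ds_z\subset T_z$. At a point of $Y$ of characteristic zero, $t$ and the $z_i$ vanishing there have independent differentials. So $\Theta$ contains vector fields dual to those $z_i$, and $M_z=T_z$ at that point, as in Proposition 6. Hence
$$M_z/t^n\to T_z/t^n\quad\text{is bijective after inverting }p.\tag{1}$$
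Its kernel is the $p$-power torsion of $M_z/t^n$. This is killed by one power of $p$, because $\mathcal D$ is Noetherian.

**Step 3: the modules $M_z/t^n$ glue.** In this step, hats denote $p$-adic completion. Put
$$L_z=\mathcal As_z=\sum_\alpha q_\alpha t^{|\alpha|}C'z^{-\alpha-\mathbf 1}.$$

*The map $\widehat{L_z}\to\widehat T$ is injective.* Lift an $\mathbf F_p[t]$-basis of each $C'/(J_\alpha,\varpi)$ to $C'$, and multiply it by $z^{-\alpha-\mathbf 1}$. The resulting elements $e_{\alpha\lambda}$ form a basis of $T_z/p^r$ over $(V/p^r)[t]$. By induction on $\alpha$, the elements $q_\alpha t^{|\alpha|}e_{\alpha\lambda}$ generate $L_z/p^r$ over the same ring. So each element of $\widehat{L_z}$ is a convergent combination of these, with coefficients in $\widehat{V[t]}$. If it vanishes in $\widehat T$, all its coefficients vanish.

Next, $M_z$ is the increasing union of the finite $\mathcal A$-modules $\Theta^kL_z$. Multiplication by $t^k$ embeds $\Theta^kL_z$ in $L_z$. The cokernel has bounded $p$-torsion, so this map stays injective after completion. Hence each $\widehat{\Theta^kL_z}$ embeds in $\widehat T$. Their union is a $\mathcal D$-submodule $M_z^\sharp\subset\widehat T$ with
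$$M^\sharp_z/p^r=M_z/p^r.\tag{2}$$

Now compare two charts $z,z'$ near a common point of $Y$. Discard the equations that are units there, and reorder the rest. We may change generators of $(z_1,\dots,z_c)$. We may also change each other $z_i$ by a unit and by an element of that ideal. These changes preserve $T_z$ and $C's_z$, so we may assume $z'=z+\Phi h$ with $h\in C^m$. Modulo any $t^n$ or any $p^r$, the geometric series gives
$$s_{z'}=\sum_\alpha(-h)^\alpha\,\frac{\varpi^{2|\alpha|}}{q_\alpha}\cdot q_\alpha t^{|\alpha|}z^{-\alpha-\mathbf 1}.\tag{3}$$
We have $v_p(\varpi^{2|\alpha|})=2|\alpha|/3$ and $v_p(q_\alpha)\le|\alpha|/2$. So the series converges in $\widehat{L_z}$. It follows that $M^\sharp_{z'}\subset M^\sharp_z$, and by symmetry these are one module $M^\sharp$.

For large $r$, the map
$$M_z/t^n\to T_z/t^n\times M^\sharp/(t^n,p^r)$$
is injective. Indeed, by (1) and (2), an element of its kernel is $p^r$ times a $p$-power torsion element, and that torsion is bounded.

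The target does not depend on $z$, and neither does the image. The image is generated over $\mathcal D$ by $s_z$, and $s_{z'}$ has the same image as a long partial sum of (3).

The resulting identifications are transitive. They commute with restriction, with changing $n$, and with multiplication by $t$. So the $M_z/t^n$ glue to coherent $\mathcal D$-modules $\mathcal M_n$ supported over $Y$, with maps $\mathcal M_n\to\mathcal T_n$. Since $M_z$ has no $t$-torsion, there are exact sequences
$$0\to\mathcal M_l\xrightarrow{\,t^n\,}\mathcal M_{l+n}\to\mathcal M_n\to0 .$$

**Step 4: lifting.** Put
$$K_n=\ker\big(t^{n-1}\colon H^j(P',\mathcal M_1)\to H^j(P',\mathcal M_n)\big).$$
This is an ascending chain. Its terms are stable under global sections of $\mathcal D$, because $t\mathcal D=\mathcal Dt$. By Lemma 3, it is constant from some $n_0\ge2$ on.

Let $n\ge n_0$ and $\eta\in H^{j-1}(\mathcal M_n)$. The obstruction to lifting $\eta$ to $\mathcal M_{n+1}$ lies in $K_{n+1}=K_n$. So it is also the obstruction to lifting some $\eta'\in H^{j-1}(\mathcal M_{n-1})$ to $\mathcal M_n$. Then $\eta-t\eta'$ lifts to $\mathcal M_{n+1}$, and it has the same image as $\eta$ in $H^{j-1}(\mathcal M_1)$. Hence **a class in $H^{j-1}(\mathcal M_1)$ that lifts to $\mathcal M_{n_0}$ lifts to every $\mathcal M_n$**.

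The ring $R'[1/p]$ is essentially smooth over $\mathbf Q_p$, so $(Q'/t^{n_0})[1/p]\to R'[1/p]$ has a ring section. Therefore $\omega/t^{n_0}\to\omega/t$ splits as a map of abelian sheaves after inverting $p$, and so does $\mathcal T_{n_0}\to\mathcal T_1$. By (1), each class in $H^{j-1}(\mathcal M_1)$ has a $p$-power multiple that lifts to $\mathcal M_{n_0}$, and hence to every $\mathcal M_n$.

Finally, let $U$ be the complement of $V(I)$. The construction of $\operatorname{Tr}$ gives maps, compatible in $n$,
$$H^{j-1}(\mathcal M_n)\to H^{j-1}(\mathcal T_n)\to H^{j-1}(U,Q'/t^n)\to H^j_I(Q'/t^n).$$
For $n=1$ the composite is surjective after inverting $p$. This follows from (1) and from Lemma 4 for $R[1/p]$, tensored with $V$. So some $p^b\zeta$ is the image of a class that lifts to every $\mathcal M_n$. The images of those lifts are the required lifts of $p^b\zeta$. ∎

This completes the proof of Proposition 8, and hence of Theorem 1.
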